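\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\To}{\Rightarrow}
\newcommand{\From}{\Leftarrow}
\newcommand{\Conv}{\Leftrightarrow^{*}}
\newcommand{\Par}{\Rrightarrow}
\newcommand{\mlam}{\underline{\lambda}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\lin}[1]{#1^{\mathrm{lin}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\title{From Klop's Counterexample to a Modularity Theorem\\ for Higher-Order Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

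\begin{document}
\maketitle

\begin{abstract}
We prove that confluence is a modular property of extensions of the untyped $\lambda$-calculus by rewrite rules, and we characterise the first-order systems, and more generally the combinatory reduction systems without $\lambda$, that can be added to the $\lambda$-calculus without losing confluence. No left-linearity, termination or typing assumption is made. Both results rest on one fact: in a confluent system containing $\beta$, two convertible terms can always be joined in such a way that, on one side, no rule compares different occurrences of a symbol unknown to the system. For finite terminating first-order systems the characterisation is decidable. In particular, a reduced complete system is confluent together with $\beta$ if and only if it is left-linear.
\end{abstract}

\section{Introduction}

Functional languages and proof assistants often run user-defined rewrite rules alongside $\beta$-reduction. Combinatory reduction systems (CRSs)~\cite{Klop80,KOR93} give a common format for both kinds of rule. Two classical facts describe the confluence of such combinations. A confluent left-linear first-order system remains confluent when it is added to the untyped $\lambda$-calculus~\cite{Muller92}. On the other hand, Klop~\cite{Klop80} showed that the single rule $\delta(X,X)\To\mathsf{e}$ destroys confluence, and so does surjective pairing. These facts leave open which systems can be added.

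Dom\'{\i}nguez and Fern\'andez~\cite{DF15} gave translations between CRSs and closed nominal rewriting systems, in order to bring techniques of a first-order nature, such as orderings and completion, to higher-order rewriting. A transfer of confluence results meets two difficulties. First, completion produces rules that are not left-linear, and one then needs to know whether the completed system can be used next to $\beta$. Second, Toyama's theorem~\cite{Toyama87}, by which a disjoint union of confluent first-order systems is confluent, is false for CRSs~\cite{AOS10}. It already fails for translations of closed nominal rules (Section~\ref{sec:nominal}).

In this paper we settle both matters for systems that are used together with $\beta$. Call a reduction from a term $s$ \emph{linear} if it remains possible after giving different names to all the occurrences in $s$ of symbols that do not appear in the rules. Call a system \emph{half-linear} if any two convertible terms $s$ and $t$ have a common reduct that $s$ reaches by a linear reduction. We prove the following.
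\begin{itemize}
\item Every confluent extension of the $\lambda$-calculus is half-linear (Theorem~\ref{thm:necessity}).
\item Confluence over $\beta$ is modular (Theorem~\ref{thm:modularity}). If no symbol defined by $R$ occurs in $S$, and vice versa, then $R\cup S\cup\{\beta\}$ is confluent if and only if $R\cup\{\beta\}$ and $S\cup\{\beta\}$ are. The rules need not be left-linear, may contain $\lambda$ on both sides, and may share constructors.
\item If $\lambda$ does not occur in $R$, then $R\cup\{\beta\}$ is confluent if and only if $R$ itself is half-linear (Theorem~\ref{thm:characterisation}). For first-order $R$ this is a condition on first-order terms only (Theorem~\ref{thm:firstorder}).
\item If $R$ is first-order and terminating, then $R\cup\{\beta\}$ is confluent if and only if $R$ is confluent and every left-hand side remains reducible when its variable occurrences are renamed apart (Corollary~\ref{cor:terminating}).
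\end{itemize}
Symbols may have fixed arities or be curried. Our only restriction on the rules is that a left-hand side is headed by a symbol other than $\lambda$, and contains no $\beta$-redex and no meta-variable in function position.

\paragraph*{Related work.}
The use of two nested fixed points to defeat a non-left-linear rule is due to Klop~\cite{Klop80}, who applied it to several particular systems. Curien and Hardin~\cite{CH94} gave another counterexample for surjective pairing. Our construction is based on Klop's. What is new is an encoding that makes it work for an arbitrary system, whose other rules might otherwise repair the damage, and the proof that the resulting condition is sufficient. We use multisteps and head reduction in the manner of Takahashi~\cite{Takahashi95}.

As far as we know, earlier positive results for the untyped calculus give sufficient conditions only. M\"uller's theorem~\cite{Muller92} was extended to conditional rules in~\cite{BKR10}. Confluence is modular for left-linear higher-order systems~\cite{OR94}, and Appel, van Oostrom and Simonsen~\cite{AOS10} showed that this and most other first-order modularity theorems do not extend to arbitrary higher-order systems. A modular confluence check for left-linear rules in type theory is given in~\cite{CTW21}. Non-left-linear rules have been accommodated by restricting the terms: to simply typed terms~\cite{Breazu88}, to suitable $\beta$-strongly normalising terms~\cite{Dougherty92}, or by means of sorts~\cite{FJ25}. We place no restriction on terms.

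\paragraph*{Overview of the paper.}
Section~\ref{sec:prelim} recalls CRSs and fixes the class of extensions. Section~\ref{sec:linear} introduces linear reduction. In Section~\ref{sec:necessity} we prove that confluent extensions are half-linear, and in Section~\ref{sec:transport} that half-linear systems commute with unrelated rules. Section~\ref{sec:combining} derives the modularity and characterisation theorems. Section~\ref{sec:examples} gives examples and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{Klop80,KOR93}. The notation is mostly that of~\cite{DF15}, with tuples used only as argument lists.

\subsection{Combinatory Reduction Systems}

\begin{defi}[Syntax]
\emph{Meta-terms} are built from variables $a$, function symbols $f$ and meta-variables $Z$, the last two with fixed arities:
\[
s ::= a \mid [a]s \mid f(s_1,\ldots,s_n) \mid Z(s_1,\ldots,s_n).
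\]
The last form is a \emph{meta-application}, and a \emph{term} is a meta-term without meta-applications. The abstraction $[a]s$ binds $a$. Meta-terms are taken modulo renaming of bound variables, and $s[\vec a:=\vec t\,]$ denotes capture-avoiding substitution.
\end{defi}

\begin{defi}[Rules and steps]
A \emph{rule} $l\To r$ is a pair of meta-terms without free variables, such that $l$ has a function symbol at its root, every meta-variable of $r$ occurs in $l$, and the arguments of each meta-application in $l$ are distinct bound variables. It is \emph{left-linear} if no meta-variable occurs twice in $l$. A \emph{CRS} is a set of rules.

A \emph{valuation} $\sigma$ maps each $n$-ary meta-variable $Z$ to a \emph{substitute} $\mlam(a_1,\ldots,a_n).B$, where the \emph{body} $B$ is a term. The term $\sigma(s)$ is obtained from $s$ by replacing each $Z(\vec s\,)$ with $B[\vec a:=\sigma(\vec s\,)]$, avoiding capture. If $l\To r$ is in $T$, then $\sigma(l)$ is a \emph{$T$-redex} and $C[\sigma(l)]\To_T C[\sigma(r)]$ for every context $C$. We write $\To_T^*$ for reduction and $\Conv_T$ for conversion, and omit $T$ when it is clear.
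\end{defi}

We use some standard facts without comment. The term $\sigma(l)$ determines $\sigma$ on the meta-variables of $l$. Steps create no free variables. Reduction and conversion are closed under substitution. If the bodies of $\sigma$ reduce to, or are convertible with, those of $\sigma'$, then the same holds for $\sigma(s)$ and $\sigma'(s)$.

Terms may contain function symbols that do not occur in the rules of $T$. Such symbols are \emph{foreign} to $T$, and new foreign symbols of every arity are always available. The \emph{own terms} of $T$ are the terms without foreign symbols. When we call $T$ \emph{confluent} without qualification, we mean on all terms.

\begin{defi}[Multistep]
The relation $\Par$ of a CRS $T$ is defined inductively:
\begin{itemize}
\item $a\Par a$;
\item if $s\Par s'$ then $[a]s\Par[a]s'$, and if $s_i\Par s_i'$ for all $i$ then $f(\vec s\,)\Par f(\vec s\,')$;
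\item if $l\To r$ is in $T$, and $B\Par B'$ for each body $B$ of $\sigma$ and the corresponding body $B'$ of $\sigma'$, then $\sigma(l)\Par\sigma'(r)$.
\end{itemize}
\end{defi}

This relation is reflexive and lies between $\To$ and $\To^*$. By induction on its definition, $s\Par s'$ and $\vec t\Par\vec t\,'$ imply $s[\vec a:=\vec t\,]\Par s'[\vec a:=\vec t\,']$. Left-linearity is not needed here, because the last clause treats all the copies of a body alike.

\begin{lem}[Replacement]\label{lem:replacement}
Let $\theta$ assign substitutes of the same arity to some symbols foreign to $T$. Let $\theta(s)$ be obtained from $s$ by replacing each $g(\vec s\,)$ such that $\theta(g)=\mlam(\vec a).B$ with $B[\vec a:=\theta(\vec s\,)]$, avoiding capture. If $s\To_T t$ then $\theta(s)\To_T^*\theta(t)$.
\end{lem}
\begin{proof}
The map $\theta$ commutes with substitution for bound variables, and the rules contain no foreign symbols. So $\theta$ maps $\sigma(l)$ and $\sigma(r)$ to $\sigma'(l)$ and $\sigma'(r)$, where $\sigma'$ is $\sigma$ with $\theta$ applied to its bodies. It maps a context to a context with finitely many copies of the hole, and we make one step in each.
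\end{proof}

\subsection{Extensions of the $\lambda$-Calculus}

Fix a binary symbol $\app$ and a unary symbol $\lam$. We write $M\,N$ for $\app(M,N)$, associating to the left, and $\lambda a.M$ for $\lam([a]M)$. The rule $\beta$ is
\[
(\lambda a.Z(a))\,Z'\To Z(Z').
\]
The system $\{\beta\}$ is orthogonal, and therefore confluent~\cite{Klop80,KOR93}.

\begin{defi}[Head and key]
Every meta-term can be written uniquely as $s_0\,s_1\cdots s_k$, where $k\geq0$ and the root of $s_0$ is not $\app$. We call $s_0$ its \emph{head}. If the root of $s_0$ is a function symbol $f$, then $f$ is the \emph{head symbol} and $(f,k)$ is the \emph{key} of the meta-term. Otherwise it has no key.
\end{defi}

Throughout the paper we assume that \emph{every left-hand side has a key, and no meta-application occurs in it as the first argument of $\app$}. This holds for $\beta$, whose key is $(\lam,1)$, and for every rule without $\app$. The \emph{head symbols of a CRS} are those of its left-hand sides.

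\begin{rem}[Keys of instances]\label{rem:keys}
Let $l'$ be a subterm of a left-hand side $l$, other than a meta-application, and let $P$ be the subterm of $\sigma(l)$ at the same position. The head of $l'$ is not a meta-application. So either $P$ and $l'$ have the same key, or neither has a key and the head of $P$ is an abstraction or a variable bound in $\sigma(l)$.
\end{rem}

\begin{defi}[Extension]
A CRS $R$ is an \emph{extension} if $\lam$ is not one of its head symbols and no subterm of a left-hand side has key $(\lam,1)$. We write $R_\beta$ for $R\cup\{\beta\}$. A CRS is \emph{$\lambda$-free} if $\lam$ does not occur in it; it is then an extension. Two extensions are \emph{independent} if no head symbol of either occurs in the other.
\end{defi}

Independent extensions may share $\app$, $\lam$, and any other symbol that neither of them defines.

\section{Linear Reduction}\label{sec:linear}

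\subsection{Overview of the Problem}

Let us recall Klop's argument for the rule $\delta(X,X)\To\mathsf{e}$. Using a fixed-point combinator, choose $C(\cdot)$ and $A$ such that $C(P)\To^*\delta(P,C(P))$ for all $P$, and $A\To^*C(A)$. Then
\[
A\To^*C(A)\To^*\delta(A,C(A))\To^*\delta(C(A),C(A))\To\mathsf{e},
\]
so $C(\mathsf{e})$ is convertible with $\mathsf{e}$. But a reduction from $C(\mathsf{e})$ to $\mathsf{e}$ has to contract a reduct of $\delta(\mathsf{e},C(\mathsf{e}))$, and so needs another such reduction to have been completed first.

This argument depends on there being no other rules. In a general system there may be many ways to join $\delta(P,P)$ and $\mathsf{e}$, some of which do not rely on the two occurrences of $P$ being equal. To tell these ways apart, we represent unknown terms by foreign symbols and give each of their occurrences its own name.

\subsection{Half-Linear Systems}

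\begin{defi}[Linear reduction]
Let $T$ be a CRS. The \emph{linearisation} $\hat s$ of a term $s$ is obtained by replacing the $i$th occurrence of a foreign symbol in $s$, say of $g$, by a new foreign symbol $g^i$ of the same arity. These new symbols are called \emph{labelled}, and $|u|$ denotes $u$ with its labels erased. We write $s\leadsto w$ if $\hat s\To_T^*u$ for some $u$ with $|u|=w$.
\end{defi}

\begin{exa}
Take the rules $\mathsf{d}(X)\To\delta(X,X)$ and $\delta(X,X)\To\mathsf{e}$, and a foreign constant $c$. We do not have $\delta(c,c)\leadsto\mathsf{e}$, since $\delta(c^1,c^2)$ is a normal form. We do have $\mathsf{d}(c)\leadsto\mathsf{e}$. So a linear reduction may use a non-left-linear rule, provided that it compares copies of the same occurrence.
\end{exa}

\begin{defi}[Half-linear system]
A CRS $T$ is \emph{half-linear} if, whenever $s\Conv_T t$, there is a term $w$ such that $s\leadsto w$ and $t\To_T^*w$.
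\end{defi}

\begin{lem}\label{lem:basic}
A half-linear CRS is confluent. A left-linear confluent CRS is half-linear.
\end{lem}
\begin{proof}
Erasing labels is a replacement, so $s\leadsto w$ implies $s\To^*w$ by Lemma~\ref{lem:replacement}. This gives the first claim. If the rules are left-linear, then a subterm of $u$ is a redex whenever its erasure is one. So every step from $|u|$ is the erasure of a step from $u$, and $s\To^*w$ implies $s\leadsto w$.
\end{proof}

\section{Confluent Extensions Are Half-Linear}\label{sec:necessity}

In this section $R$ is an extension, $T=R_\beta$, and all reductions are in $T$. We assume that $T$ is not half-linear, and we build two convertible own terms $U$ and $V$ with no common reduct. Fix a conversion between terms $s$ and $t$ such that
\begin{equation}\label{eq:failure}
\text{there is no term $u$ with $\hat s\To^*u$ and $t\To^*|u|$.}
\end{equation}
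Let $\gamma_1,\ldots,\gamma_m$ be the labelled symbols of $\hat s$, and let $G$ be the finite set of foreign symbols occurring in the conversion.

The idea is to represent $\gamma_i$ by a free variable with $m$ extra arguments, the $i$th being $U$ and the others $V$. The representations of two different labelled symbols can then become equal only if $U$ and $V$ have a common reduct. Meanwhile $U$ unfolds to the representation of $\hat s$, and $V$ contains a representation of $t$.

\subsection{Encoding Foreign Symbols}

Choose distinct variables $z$ and $z_g$, for $g\in G$, that do not occur in the conversion. Let $F$ consist of these variables and the free variables of $s$ and $t$. Bound variables are always chosen outside $F$. A \emph{code} is an own term of $T$ whose free variables are in $F$. Reducts of codes are codes.

\begin{defi}[Skeleton]
For each $\gamma\in G\cup\{\gamma_1,\ldots,\gamma_m\}$ and each $m$-tuple $\vec K$ of codes, let $\langle\gamma,\vec K\rangle$ be a new symbol with the arity of $\gamma$. A \emph{skeleton} is a term over these symbols and those of $T$, in which the variables $z$ and $z_g$ do not occur. For a skeleton $u$ we define two terms:
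\begin{itemize}
\item $u^\circ$ is obtained by replacing each symbol $\langle\gamma,\vec K\rangle$ with $\gamma$;
\item $\enc{u}$ is obtained by replacing each subterm $\langle\gamma,\vec K\rangle(u_1,\ldots,u_n)$ with the \emph{carrier}
\[
z_{|\gamma|}\,K_1\cdots K_m\,\enc{u_1}\cdots\enc{u_n}.
\]
\end{itemize}
A skeleton is \emph{coherent} if $\gamma=\gamma'$ whenever it contains both $\langle\gamma,\vec K\rangle$ and $\langle\gamma',\vec K\rangle$ with $|\gamma|=|\gamma'|$.
\end{defi}

Both maps commute with substitution for variables outside $F$.

\begin{lem}[Decoding]\label{lem:decoding}
If $\enc{u}=\enc{v}$, then $u$ and $v$ differ at most in their labels. In particular, $|u^\circ|=|v^\circ|$.
\end{lem}
\begin{proof}
By induction on $u$. A carrier has the form $z_g\,N_1\cdots N_k$, where $k$ is $m$ plus the arity of $g$. If $\enc{u}$ has head $z_g$ and $u$ is not rooted by a new symbol, then $u$ is an application and $\enc{u}$ has more arguments than that. So $\enc{u}$ determines the root of $u$, up to its label, and the encodings of the immediate subterms of $u$.
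\end{proof}

\begin{lem}[Lifting]\label{lem:lifting}
Let $u$ be a coherent skeleton and let $\enc{u}\Par N$. Then $N=\enc{v}$ for a skeleton $v$ such that $u^\circ\To^*v^\circ$ and, for every symbol $\langle\gamma,\vec K'\rangle$ of $v$, there is a symbol $\langle\gamma,\vec K\rangle$ of $u$ with $K_j\Par K_j'$ for all $j$.
\end{lem}
\begin{proof}
By induction on the size of $u$. Subterms of $u$ are coherent.

Suppose that $u=\langle\gamma,\vec K\rangle(u_1,\ldots,u_n)$. A term whose head is a variable is not a redex. Hence
\[
N=z_{|\gamma|}\,K_1'\cdots K_m'\,N_1\cdots N_n,\qquad K_j\Par K_j',\qquad\enc{u_k}\Par N_k.
\]
The induction hypothesis gives $N_k=\enc{v_k}$, and we take $v=\langle\gamma,\vec K'\rangle(v_1,\ldots,v_n)$.

Suppose that $u$ has any other form. If $\enc{u}\Par N$ is derived by one of the first two clauses, then the claim follows directly from the induction hypothesis. So let $\enc{u}=\sigma(l)$ and $N=\sigma'(r)$ be as in the last clause. Descend in $l$ and $u$ simultaneously. By Remark~\ref{rem:keys}, no carrier is met before a meta-application of $l$ is reached, so $u$ agrees with $l$ outside the meta-applications.

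Let $u'$ be the subterm of $u$ at an occurrence of $Z(\vec a)$ in $l$. Then $\sigma(Z)=\mlam(\vec a).\enc{u'}$. Among the variables bound in $l$, only those in $\vec a$ can be free in $\enc{u'}$, and hence in $u'$. By Lemma~\ref{lem:decoding} and coherence, the substitute $\mlam(\vec a).u'$ is the same for all the occurrences of $Z$. Call it $\nu(Z)$. Then $u=\nu(l)$.

The induction hypothesis applies to the bodies of $\nu$. It gives a valuation $\nu'$ whose bodies are skeletons encoding those of $\sigma'$, with the stated properties. Take $v=\nu'(r)$. Then $\enc{v}=\sigma'(r)=N$, and
\[
u^\circ=\nu(l)^\circ\To\nu(r)^\circ\To^*\nu'(r)^\circ=v^\circ.
\]
Every new symbol of $v$ comes from a body of $\nu'$, so the last condition holds too.
\end{proof}

We write $K\To_h K_1$ if $K=(\lambda a.P)\,Q\,N_1\cdots N_k$ and $K_1=P[a:=Q]\,N_1\cdots N_k$. This relation is deterministic, and a term $z\,P$ has no such step.

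\begin{lem}[Head reduction]\label{lem:head}
If $K\To_h^*z\,P$ and $K\Par K'$, then $K'\To_h^*z\,P'$ for some $P'$ with $P\Par P'$.
\end{lem}
\begin{proof}
By induction on the length of the head reduction. If $K=z\,P$, then $K'=z\,P'$ with $P\Par P'$.

Otherwise $K=(\lambda a.M)\,Q\,\vec N\To_h K_1=M[a:=Q]\,\vec N$. The only rule of $T$ with head symbol $\lam$ is $\beta$. So $K'$ is either $(\lambda a.M')\,Q'\,\vec N'$ or $K_1'=M'[a:=Q']\,\vec N'$, where $M\Par M'$, $Q\Par Q'$ and $\vec N\Par\vec N'$. In both cases $K'\To_h^*K_1'$ and $K_1\Par K_1'$, and the induction hypothesis applies to $K_1$.
\end{proof}

\subsection{Two Terms without a Common Reduct}

For a code $K$ and a skeleton $u$, write $K\downarrow u$ if $K\To_h^*z\,\enc{u}$. In that case $K$ determines $\enc{u}$.

\begin{defi}[The sets $\cU$ and $\cV$]
Let $\cV$ be the set of codes $K$ such that $K\downarrow u$ for some $u$ with $t\To^*u^\circ$. For a set $\cX$ of codes, let $\Phi(\cX)$ be the set of codes $K$ such that $K\downarrow u$ for some $u$ satisfying the following conditions:
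\begin{enumerate}
\item $\hat s\To^*u^\circ$;
\item for every symbol $\langle\gamma_i,\vec K\rangle$ of $u$, we have $K_i\in\cX$, and $K_j\in\cV$ for all $j\neq i$.
\end{enumerate}
The operator $\Phi$ is monotone. Let $\cU$ be its greatest fixed point. Thus $\cU=\Phi(\cU)$, and $\cX\subseteq\Phi(\cX)$ implies $\cX\subseteq\cU$.
\end{defi}

\begin{lem}[Separation]\label{lem:separation}
The sets $\cU$ and $\cV$ are disjoint, and each is closed under reduction.
\end{lem}
\begin{proof}
Suppose that $K\in\cU\cap\cV$. Then $K\downarrow u$ and $K\downarrow v$, where $\hat s\To^*u^\circ$ and $t\To^*v^\circ$. Since $\enc{u}=\enc{v}$ and $v^\circ$ has no labels, Lemma~\ref{lem:decoding} gives $|u^\circ|=v^\circ$. This contradicts~\eqref{eq:failure}.

It remains to show that both sets are closed under $\Par$. Let $K\in\cV$ and $K\Par K'$, and take $u$ with $K\downarrow u$ and $t\To^*u^\circ$. The skeleton $u$ has no labels, so it is coherent. By Lemmas~\ref{lem:head} and~\ref{lem:lifting}, $K'\downarrow v$ for some $v$ with $u^\circ\To^*v^\circ$. Hence $K'\in\cV$.

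Now let $\cX$ be the set of all $K'$ such that $K\Par K'$ for some $K\in\cU$. We show that $\cX\subseteq\Phi(\cX)$. Given such $K$ and $K'$, let $u$ witness $K\in\Phi(\cU)$. All the new symbols of $u$ are labelled, by condition~(1). If $u$ contained both $\langle\gamma_i,\vec K\rangle$ and $\langle\gamma_j,\vec K\rangle$ with $i\neq j$, then $K_i$ would be in $\cU\cap\cV$ by condition~(2). So $u$ is coherent.

By Lemmas~\ref{lem:head} and~\ref{lem:lifting}, $K'\downarrow v$ for some $v$ with $\hat s\To^*u^\circ\To^*v^\circ$. Each symbol $\langle\gamma_i,\vec K'\rangle$ of $v$ comes from a symbol $\langle\gamma_i,\vec K\rangle$ of $u$ with $\vec K\Par\vec K'$. Therefore $K_i'\in\cX$, and $K_j'\in\cV$ for $j\neq i$ because $\cV$ is closed under $\Par$. Hence $K'\in\Phi(\cX)$. It follows that $\cX\subseteq\cU$.
\end{proof}

\begin{lem}[Construction]\label{lem:construction}
There are codes $U\in\cU$ and $V\in\cV$ that are connected by a conversion through own terms.
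\end{lem}
\begin{proof}
For terms $P$ and $Q$, let $\kappa_i(P,Q)$ be the $m$-tuple with $Q$ in place $i$ and $P$ elsewhere. Let $D(P,Q)$ be obtained from $\hat s$ by replacing each $\gamma_i(\vec s\,)$ with $z_{|\gamma_i|}$ applied to $\kappa_i(P,Q)$ and then to the translations of $\vec s$, avoiding capture.

Let $\Theta=W\,W$, where $W=\lambda a.\lambda b.\,b\,(a\,a\,b)$, be Turing's fixed-point combinator. It satisfies $\Theta\,M\To_h^*M\,(\Theta\,M)$. With new variables $p$ and $q$, put
\[
C(P)=\Theta\,(\lambda q.\,z\,D(P,q)),\qquad A=\Theta\,(\lambda p.\,C(p)).
\]
Then
\[
C(P)\To_h^*z\,D(P,C(P))\qquad\text{and}\qquad A\To^*C(A).
\]
Let $\theta$ replace each $g\in G$ by $\mlam(\vec a).\,z_g\,A\cdots A\,\vec a$, with $m$ copies of $A$. Then $D(A,A)=\theta(s)$. Define
\[
V=z\,\theta(t),\qquad U=C(V).
\]
Applying Lemma~\ref{lem:replacement} to the conversion between $s$ and $t$, we obtain
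\[
A\To^*C(A)\To^*z\,D(A,C(A))\Conv z\,D(A,A)=z\,\theta(s)\Conv V.
\]
Hence $U=C(V)\Conv C(A)\Conv V$. No foreign symbol occurs in this conversion.

The terms $A$, $U$ and $V$ are codes. We have $V\downarrow v$, where $v$ is $t$ with each $g\in G$ replaced by $\langle g,(A,\ldots,A)\rangle$. So $V\in\cV$. Also $U\To_h^*z\,D(V,U)$, so $U\downarrow u$, where $u$ is $\hat s$ with each $\gamma_i$ replaced by $\langle\gamma_i,\kappa_i(V,U)\rangle$. This shows that $\{U\}\subseteq\Phi(\{U\})$, and therefore $U\in\cU$.
\end{proof}

By Lemma~\ref{lem:separation}, the terms $U$ and $V$ have no common reduct. We have proved the following.

\begin{thm}[Necessity]\label{thm:necessity}
Let $R$ be an extension. If $R_\beta$ is confluent on its own terms, then $R_\beta$ is half-linear. In particular, it is confluent on all terms.\qed
\end{thm}

\section{Transporting Rewrite Steps}\label{sec:transport}

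We now show that reductions in a half-linear system can be carried across steps of unrelated rules, even if those rules are not left-linear. We mark the redex of the unrelated rule and follow its copies along a linear reduction. The equalities that the redex needs may be lost on the way, but they survive as convertibilities, and confluence restores them.

\begin{defi}[Apartness]
A rule $l\To r$ is \emph{apart from} a CRS $T$ if the head symbol of $l$ is foreign to $T$, and no subterm of $l$ has the same key as a left-hand side of $T$. A CRS is apart from $T$ if all its rules are.
\end{defi}

Until Theorem~\ref{thm:commutation}, let $T$ be half-linear, and let $S$ consist of one rule $l\To r$ that is apart from $T$. Let $(h,k)$ be the key of $l$, and let $h^\sharp$ be a new labelled version of $h$. Obtain $l^\sharp$ from $l$ by replacing the root of its head with $h^\sharp$ and giving different names to all the occurrences of meta-variables. Two meta-variables of $l^\sharp$ are \emph{twins} if they come from the same meta-variable of $l$. Obtain $r^\sharp$ from $r$ by replacing each meta-variable with the name of its first occurrence in $l^\sharp$. Substitutes for twins are always written with the same list of parameters.

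\begin{defi}[Good terms]\label{def:good}
\emph{Good terms}, and a map $\varphi$ on them, are defined by the following clauses.
\begin{enumerate}
\item A variable $a$ is good, and $\varphi(a)=a$.
\item If $P,P_1,\ldots,P_n$ are good and $f\neq h^\sharp$, then $[a]P$ and $f(P_1,\ldots,P_n)$ are good, and $\varphi$ is applied to their immediate subterms.
\item Let $\tau$ be a valuation with good bodies, such that $\varphi(B)\Conv_T\varphi(B')$ whenever $B$ and $B'$ are the bodies for two twins. Then $\tau(l^\sharp)$ is good, and $\varphi(\tau(l^\sharp))=(\varphi\tau)(r^\sharp)$. Here $\varphi\tau$ is $\tau$ with $\varphi$ applied to its bodies.
\end{enumerate}
\end{defi}

A good term with head symbol $h^\sharp$ has key $(h^\sharp,k)$ if it is obtained by clause~(3), and by induction it has key $(h^\sharp,k')$ with $k'>k$ if it is obtained by clause~(2). So only one clause applies to each good term, and $\varphi$ is well defined. A term without $h^\sharp$ is good and is fixed by $\varphi$.

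\begin{lem}[Substitution]\label{lem:substitution}
If $P$ and $\vec Q$ are good, then $P[\vec a:=\vec Q]$ is good and
\[
\varphi(P[\vec a:=\vec Q])=\varphi(P)[\vec a:=\varphi(\vec Q)].
\]
Consequently, if the meta-term $s$ does not contain $h^\sharp$ and the bodies of $\nu$ are good, then $\nu(s)$ is good and $\varphi(\nu(s))=(\varphi\nu)(s)$.
\end{lem}
\begin{proof}
The first claim is proved by induction on $P$. In clause~(3), the substitution passes into the bodies of $\tau$ because $l^\sharp$ and $r^\sharp$ have no free variables. The condition on twins is preserved because conversion is closed under substitution. The second claim follows by induction on $s$.
\end{proof}

\begin{lem}[Invariance]\label{lem:invariance}
If $P$ is good and $P\To_TP'$, then $P'$ is good and $\varphi(P)\Conv_T\varphi(P')$.
\end{lem}
\begin{proof}
By induction on the size of $P$.

Suppose that $P=\tau(l^\sharp)$ is obtained by clause~(3). By apartness and Remark~\ref{rem:keys}, no $T$-redex is rooted at a position of $l^\sharp$ outside its meta-applications. So the step rewrites one body $B$ of $\tau$ to some $B'$, and $P'=\tau'(l^\sharp)$ for the valuation $\tau'$ that results. By induction, $B'$ is good and $\varphi(B)\Conv_T\varphi(B')$. Hence $\tau'$ satisfies the condition on twins, and $(\varphi\tau)(r^\sharp)\Conv_T(\varphi\tau')(r^\sharp)$.

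Suppose that $P$ is obtained by clause~(2). If the step is not at the root, we apply the induction hypothesis to an immediate subterm. Otherwise $P=\nu(l_0)$ and $P'=\nu(r_0)$ for a rule $l_0\To r_0$ of $T$. By Remark~\ref{rem:keys}, no subterm of $P$ at a position of $l_0$ outside its meta-applications has head symbol $h^\sharp$. So clause~(3) is not used at these positions, and the bodies of $\nu$ are good. By Lemma~\ref{lem:substitution}, $P'$ is good and
\[
\varphi(P)=(\varphi\nu)(l_0)\To_T(\varphi\nu)(r_0)=\varphi(P').\qedhere
\]
\end{proof}

\begin{lem}[Realisation]\label{lem:realisation}
If $P$ is good, then there is a term $Q$ such that $|P|\To_{T\cup S}^*Q$ and $\varphi(P)\To_T^*Q$.
\end{lem}
\begin{proof}
By induction on $P$. Only clause~(3) needs an argument, so let $P=\tau(l^\sharp)$. For each body $B$ of $\tau$, the induction hypothesis gives $Q_B$ with $|B|\To_{T\cup S}^*Q_B$ and $\varphi(B)\To_T^*Q_B$.

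Let $Z$ be a meta-variable of $l$. The terms $Q_B$ that belong to the occurrences of $Z$ are $T$-convertible, by the condition on twins. Since $T$ is confluent by Lemma~\ref{lem:basic}, they have a common $T$-reduct. Take it as the body of $\sigma(Z)$. Then
\[
|P|\To_{T\cup S}^*\sigma(l)\To_S\sigma(r)\qquad\text{and}\qquad\varphi(P)=(\varphi\tau)(r^\sharp)\To_T^*\sigma(r).\qedhere
\]
\end{proof}

\begin{lem}[Transport]\label{lem:transport}
If $M\To_SN$ and $M\To_T^*M_1$, then there is a term $N_1$ such that $M_1\To_{T\cup S}^*N_1$ and $N\To_T^*N_1$.
\end{lem}
\begin{proof}
Let $M^\sharp$ be $M$ with the head symbol of the contracted redex replaced by $h^\sharp$. Then $M^\sharp$ is good and $\varphi(M^\sharp)=N$.

Since $T$ is half-linear, $\hat M\To_T^*u$ and $M_1\To_T^*|u|$ for some $u$. The symbol $h$ is foreign to $T$, so the marked occurrence of $h$ has its own label in $\hat M$. Rename that labelled symbol to $h^\sharp$ and erase all the other labels. By Lemma~\ref{lem:replacement}, this gives $M^\sharp\To_T^*P$ with $|P|=|u|$.

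By Lemma~\ref{lem:invariance}, $P$ is good and $N\Conv_T\varphi(P)$. By Lemma~\ref{lem:realisation}, there is a term $Q$ with
\[
M_1\To_T^*|P|\To_{T\cup S}^*Q\qquad\text{and}\qquad\varphi(P)\To_T^*Q.
\]
So $N$ and $Q$ are $T$-convertible, and we take a common $T$-reduct as $N_1$.
\end{proof}

\begin{thm}[Commutation]\label{thm:commutation}
Let $T$ be half-linear and let $S$ be any CRS apart from $T$. If $M\To_{T\cup S}^*N$ and $M\To_T^*M_1$, then there is a term $N_1$ such that $M_1\To_{T\cup S}^*N_1$ and $N\To_T^*N_1$.
\end{thm}
\begin{proof}
By induction on the length of the reduction from $M$ to $N$. We use confluence of $T$ for a step in $T$, and Lemma~\ref{lem:transport} for a step in $S$.
\end{proof}

\section{Combining Systems}\label{sec:combining}

\subsection{Modularity}

\begin{lem}\label{lem:union}
Let $T$ be the union of a family of half-linear CRSs $T_i$, such that $T\setminus T_i$ is apart from $T_i$ for every $i$. Then $T$ is confluent.
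\end{lem}
\begin{proof}
Let $M\To_T^*N$ and $M\To_T^*M'$. We use induction on the length of the second reduction. Its first step $M\To_TM_1$ belongs to some $T_i$. By Theorem~\ref{thm:commutation}, $M_1\To_T^*N_1$ and $N\To_T^*N_1$ for some $N_1$. The induction hypothesis, applied at $M_1$, joins $N_1$ and $M'$.
\end{proof}

\begin{thm}[Modularity over $\beta$]\label{thm:modularity}
Let $R$ be the union of a non-empty family of pairwise independent extensions $R_i$. Then $R_\beta$ is confluent if and only if every $(R_i)_\beta$ is confluent on its own terms.
\end{thm}
\begin{proof}
The own terms of $(R_i)_\beta$ contain no head symbol of any other $R_j$. So $R_\beta$ and $(R_i)_\beta$ have the same reductions from these terms, which gives one direction.

Conversely, each $T_i=(R_i)_\beta$ is half-linear by Theorem~\ref{thm:necessity}. Consider a rule $l\To r$ of $R_j$ with $j\neq i$. Its head symbol is neither $\app$ nor $\lam$ and does not occur in $R_i$, so it is foreign to $T_i$. No head symbol of $R_i$ occurs in $l$, and no subterm of $l$ has key $(\lam,1)$. Hence the rule is apart from $T_i$, and Lemma~\ref{lem:union} applies.
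\end{proof}

\subsection{Rules without $\lambda$}

For $\lambda$-free rules, confluence with $\beta$ can be expressed without mentioning $\beta$.

\begin{thm}[Characterisation]\label{thm:characterisation}
For a $\lambda$-free CRS $R$, the following are equivalent.
\begin{enumerate}
\item $R_\beta$ is confluent.
\item $R$ is half-linear.
\item $R\cup S$ is confluent for every half-linear CRS $S$ such that $R$ and $S$ are apart from each other.
\end{enumerate}
\end{thm}
\begin{proof}
(1) implies (2). Let $s\Conv_Rt$. After renaming foreign symbols, we may assume that the symbols in this conversion that are foreign to $R$ are different from $\app$ and $\lam$. Then $\hat s$ is the same for $R$ and for $R_\beta$. Neither $\hat s$ nor $t$ contains $\lam$, so all the $R_\beta$-reductions from them are $R$-reductions. The claim follows from Theorem~\ref{thm:necessity}.

(2) implies (3) by Lemma~\ref{lem:union}.

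(3) implies (1). The system $\{\beta\}$ is half-linear by Lemma~\ref{lem:basic}. Since $\lam$ does not occur in $R$ and $\app$ is never a head symbol, $R$ and $\{\beta\}$ are apart from each other.
\end{proof}

\subsection{First-Order Rules}

A CRS is \emph{first-order} if its rules contain no abstraction and no $\lam$, and its meta-variables have arity zero. The rules may use $\app$, subject to our standing assumption. A \emph{first-order term} is built from variables and symbols of the system. An \emph{ordinary $\lambda$-term} may also use $M\,N$ and $\lambda a.M$, but no other abstractions.

For a first-order term $s$, let $\lin s$ be $s$ with its variable occurrences renamed apart. For a reduct $w$ of $\lin s$, let $|w|$ be $w$ with the original names restored. We regard left-hand sides as first-order terms in the usual way.

\begin{thm}[First-order criterion]\label{thm:firstorder}
For a first-order system $R$, the following are equivalent.
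\begin{enumerate}
\item $R_\beta$ is confluent on ordinary $\lambda$-terms.
\item Whenever $s\Conv_Rt$ is a conversion of first-order terms, there is a term $w$ such that $\lin s\To_R^*w$ and $t\To_R^*|w|$.
\item $R_\beta$ is confluent.
\end{enumerate}
\end{thm}
\begin{proof}
(1) implies (2). Suppose that (2) fails for $s$ and $t$, and replace the variables in the conversion by distinct foreign constants. No $\beta$-step can occur in a reduction from $\hat s$ or $t$, so~\eqref{eq:failure} holds for $R_\beta$. The conversion between $U$ and $V$ built in Lemma~\ref{lem:construction} then consists of ordinary $\lambda$-terms, and (1) fails.

(3) implies (1), since reducts of ordinary $\lambda$-terms are ordinary.

(2) implies (3). By Theorem~\ref{thm:characterisation}, it suffices to show that $R$ is half-linear. Condition~(2) implies that $R$ is confluent on first-order terms. By Toyama's theorem~\cite{Toyama87}, applied to $R$ and a system with no rules, it stays confluent when new symbols are added. Writing bound variables as de Bruijn indices turns every term into a first-order term over such symbols, and this preserves and reflects $R$-steps because the rules contain no abstraction. So $R$ is confluent on all terms.

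Let $M\Conv_RN$. We find $W$ with $M\leadsto W$ and $N\To_R^*W$ by induction on the size of $M$. The \emph{aliens} of a term are its maximal subterms whose root is not a symbol of $R$. In each term of the conversion, replace every alien by a variable that names its convertibility class. A step inside an alien becomes an equality, and any other step remains a step. So $M$ and $N$ become convertible first-order terms $s$ and $t$. Take $w$ as in~(2).

By confluence, the aliens of $M$ and $N$ in the class named $x$ have a common reduct $Y_x$. Let $A_1,\ldots,A_n$ be the occurrences of aliens in $M$, which correspond to the variables of $\lin s$. If $A_i$ is in class $x$, then $Y_x$ has the same root as $A_i$, and its immediate subterms are reducts of those of $A_i$. The induction hypothesis for these subterms gives $A_i'$ with $A_i\leadsto A_i'$ and $Y_x\To_R^*A_i'$.

Let $W$ be $w$ with $A_i'$ substituted for the $i$th variable of $\lin s$. Then $M\leadsto W$, by reducing the aliens and then following $\lin s\To_R^*w$. Also
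\[
N\To_R^*t[\vec x:=\vec Y]\To_R^*|w|[\vec x:=\vec Y]\To_R^*W.\qedhere
\]
\end{proof}

A first-order system is \emph{left-reduced} if no left-hand side is reducible by another rule.

\begin{cor}[Terminating systems]\label{cor:terminating}
Let $R$ be a first-order system that terminates on first-order terms. Then $R_\beta$ is confluent if and only if $R$ is confluent on first-order terms and $\lin l$ is $R$-reducible for every rule $l\To r$ of $R$. This is decidable if $R$ is finite. If $R$ is left-reduced, the last condition holds if and only if $R$ is left-linear.
\end{cor}
\begin{proof}
Assume condition~(2) of Theorem~\ref{thm:firstorder}. Then $R$ is confluent. If some $\lin l$ were a normal form, the condition for $l\To r$ would give $r\To_R^*l$, contradicting termination.

Conversely, let $s\Conv_Rt$ and let $w$ be a normal form of $\lin s$. If $|w|$ contained an instance of a left-hand side $l$, then $w$ would contain an instance of $\lin l$ at the same position, and would be reducible. So $|w|$ is the normal form of $s$, and $t\To_R^*|w|$ by confluence.

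Confluence of a finite terminating system is decided by its critical pairs~\cite{KB70}, and reducibility is decided by matching.

Finally, let $R$ be left-reduced and let $\lin l$ be reducible. Since $l$ is an instance of $\lin l$, the rule used must be $l\To r$ itself. It must apply at the root, because $l$ and $\lin l$ have the same size. Hence $l$ is linear. The converse is immediate.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Klop's Counterexamples}

Theorem~\ref{thm:necessity} has the following consequence. If $R_\beta$ is confluent and $\hat s$ is a normal form, then every term convertible with $s$ reduces to $s$. Let $c$ and $c'$ be foreign constants.
\begin{itemize}
\item For $\delta(X,X)\To\mathsf{e}$, or for $\delta(X,X)\To X$, take $s=\delta(c,c)$.
\item For surjective pairing, whose non-left-linear rule is $\mathsf{pair}\,(\mathsf{fst}\,X)\,(\mathsf{snd}\,X)\To X$, take $s=\mathsf{pair}\,(\mathsf{fst}\,c)\,(\mathsf{snd}\,c)$.
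\item For the conditional with the additional rule $\mathsf{if}(B,X,X)\To X$, take $s=\mathsf{if}(c',c,c)$.
\end{itemize}
In each case $\hat s$ is a normal form and $s$ reduces to a different normal form, so confluence with $\beta$ fails. Moreover, adding rules restores confluence only if they make $\hat s$ reducible or allow the contractum to reduce back to $s$.

Similarly, the ten-rule complete system for groups~\cite{KB70} is left-reduced and not left-linear. By Corollary~\ref{cor:terminating}, it is not confluent together with $\beta$. The same holds for every left-reduced output of completion that is not left-linear.

\subsection{A Confluent Extension That Is Not Left-Linear}

Consider the rules
\[
\mathsf{f}(X,X)\To\mathsf{g}(X,X),\qquad\mathsf{g}(X,X)\To\mathsf{f}(X,X).
\]
Here $s\Conv t$ implies $t\To^*s$, so the system is half-linear. It is therefore confluent together with $\beta$, and together with any independent extension that is confluent with $\beta$. The convertible terms $\mathsf{f}(c,c)$ and $\mathsf{g}(c,c)$ have no common reduct that both reach linearly. So the characterisation would be false if linear reductions were required on both sides.

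\subsection{Closed Nominal Rules}\label{sec:nominal}

Plain confluence is not modular even for rules that perform no substitution. The closed nominal rules
\[
\begin{array}{ll}
\vdash\mathsf{f}([a][b]X,[a][b]X)\to\mathsf{g}([a][b]X), \qquad& a\#Y,\,b\#Y\vdash\mathsf{g}([a][b]Y)\to\mathsf{d},\\
\vdash\mathsf{f}([a][b]X,[b][a]X)\to\mathsf{h}([a][b]X), & a\#Y,\,b\#Y\vdash\mathsf{h}([a][b]Y)\to\mathsf{d}
\end{array}
\]
are mapped by the translation of~\cite{DF15} to the following CRS $R$:
\[
\begin{array}{ll}
\mathsf{f}([a][b]X(a,b),[a][b]X(a,b))\To\mathsf{g}([a][b]X(a,b)), \qquad& \mathsf{g}([a][b]Y)\To\mathsf{d},\\
\mathsf{f}([a][b]X(a,b),[b][a]X(a,b))\To\mathsf{h}([a][b]X(a,b)), & \mathsf{h}([a][b]Y)\To\mathsf{d}.
\end{array}
\]
Every step decreases the size of the term. The only overlap is between the two rules for $\mathsf{f}$, and it requires $[a][b]B=[b][a]B$. This forces both $a$ and $b$ not to be free in $B$, and then both contracta reduce to $\mathsf{d}$. So $R$ is locally confluent, and confluent by Newman's lemma.

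Let $S$ be the confluent system $\{\mathsf{c}(X,Y)\To\mathsf{c}(Y,X)\}$, and let $M=[a][b]\mathsf{c}(a,b)$. In $R\cup S$ we have
\[
\mathsf{g}(M)\From\mathsf{f}(M,M)\To\mathsf{f}(M,[b][a]\mathsf{c}(a,b))\To\mathsf{h}(M).
\]
The variables $a$ and $b$ occur in the body of every reduct of $M$, so $\mathsf{g}(M)$ and $\mathsf{h}(M)$ have no common reduct. Thus a hypothesis stronger than confluence is needed in Theorem~\ref{thm:characterisation}(3), even for translations of nominal rules. Half-linearity is the weakest hypothesis that also allows $\beta$ as the second system.

\section{Conclusions and Future Work}\label{sec:conclusions}

Klop's counterexamples are instances of one obstruction, the failure of half-linearity, and for $\lambda$-free rules it is the only obstruction to confluence with $\beta$. The same property is what lets reductions be carried across unrelated rules. As a result, Toyama's theorem has a counterpart for extensions of the untyped $\lambda$-calculus, with no left-linearity assumption and with shared constructors.

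Our results do not cover rules with a meta-variable in function position on the left, such as $\eta$, or hierarchical combinations in which one system calls symbols defined by another. They also concern untyped terms. Section~\ref{sec:necessity} relies on a fixed-point combinator, so it would be interesting to know which part of the characterisation survives in typed calculi with recursion at some types only. Finally, it remains to find the exact condition for modularity within closed nominal rewriting, where substitution is absent.

\end{document}
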